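\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{defi}{Definition}[section]
\newtheorem{lemm}{Lemma}[section]
\newtheorem{coro}{Corollary}[section]
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rema}{Remark}[section]

\newcommand{\dd}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\scri}{\mathscr{I}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Pm}{\mathcal{P}}
\newcommand{\Err}{\mathcal{E}}
\newcommand{\jw}{\langle w\rangle}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\vv}{\mathbf{v}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\re}{Re}

\title{A positive energy theorem for supertranslations at timelike infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

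\begin{document}
\maketitle
{\let\thefootnote\relax\footnotetext{Keywords: Timelike infinity, asymptotic symmetries, Bondi mass aspect, null energy condition}}

\begin{abstract}
We prove that in a four-dimensional spacetime obeying the null energy condition and weak cosmic censorship, every non-negative supertranslation has non-negative charge at timelike infinity. More precisely, all late-time limits of the logarithmically averaged Bondi mass aspect are non-negative measures on the sphere. No smallness, symmetry or late-time decay is assumed, and black holes are allowed. Conversely, every smooth positive function is the final mass aspect of such a spacetime. The final supermomenta allowed by the energy condition therefore generate the same closed cone as those of free massive particles.
\end{abstract}

\tableofcontents

\section{Introduction}

The projective compactification of Minkowski space attaches to it a copy of hyperbolic space $H^3$, whose points are the final velocities of massive particles. Curved versions of this boundary, and of its counterpart at spatial infinity, appear in \cite{AH,BS,AR,CG}. Starting from a homogeneous model of \cite{FHPS}, Borthwick and Herfray \cite{BH} extended the boundary to a line bundle $\mathrm{Ti}\to H^3$ whose automorphisms realise the asymptotic symmetries. With Chantreau \cite{BCH} they allowed for non-zero mass and located the BMS group among these automorphisms.

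These constructions presuppose an expansion of the metric at late times. For a general solution of Einstein's equations, the existence of such an expansion is part of the open problem of the final state. The \emph{charges} of the asymptotic symmetries, however, can be defined from null infinity alone. If $m$ is the Bondi mass aspect, the supertranslation $f\in C^\infty(S^2)$ has at retarded time $u$ the charge
\begin{equation}\label{charge}
Q_f(u)=\frac1{4\pi}\int_{S^2}f(\omega)\,m(u,\omega)\,\dd\omega ,
\end{equation}
and timelike infinity corresponds to $u\to\infty$. In work on memory and on gravitational scattering one usually assumes, directly or through a model of the final state, that
\begin{equation}\label{hard}
m(u,\omega)\;\longrightarrow\;\sum_i\frac{M_i}{(v_i^0-\vec v_i\cdot\omega)^3},\qquad M_i\geq0,\quad v_i\in H^3,
\end{equation}
see for instance \cite{St,FN,ADK,CGW}. The summands are the hard supermomenta of the representation theory of the BMS group \cite{BeH}. How much of \eqref{hard} is forced by general relativity itself?

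The weak closure of the sums in \eqref{hard} is the cone of non-negative measures on $S^2$, so this is first of all a question of positivity. The positive energy theorem for the Bondi mass \cite{SY,HP,LV} gives $Q_f\geq0$ when $f\geq 0$ is a translation, and so controls four spherical harmonics of $m$. It does not extend to other $f\geq 0$ at finite $u$: for a weak vacuum wave, $m$ is linear in the amplitude while its integral is quadratic.

In this article we show that positivity in all harmonics is recovered at timelike infinity. Assuming the null energy condition and a future complete null infinity in the sense of Definition~\ref{def}, we prove that
\begin{equation}\label{intro}
\liminf_{T\to\infty}\frac1{\log T}\int_1^T\Big(1-\frac uT\Big)^2Q_f(u)\,\frac{\dd u}u\;\geq\;0\qquad\text{for every }f\geq0 .
\end{equation}
In particular, if the mass aspect has a limit, the limit is non-negative in every direction. We also show that every smooth positive function occurs as such a limit. Nothing is assumed about the late-time behaviour of the interior or of the radiation, and the expansion at null infinity need not be uniform in $u$. We do not prove that $m$ converges, nor that a boundary $H^3$ exists.

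The proof uses light rays. The idea of deriving positivity of mass from focusing and time delay is due to Penrose, Sorkin and Woolgar \cite{PSW}; see also \cite{Ch}, and \cite{CP} for a proof on light cones. These works concern the total energy-momentum. We use the light cone cuts of Kozameh and Newman \cite{KN}, together with two classical consequences of the Raychaudhuri equation. One is the non-negative expansion of past horizons, in the non-smooth form of \cite{Ga,CDGH}. The other is the principle that the first image formed by a gravitational lens is magnified \cite{Sc}. Our contribution is to combine them at late times. The first produces a positive measure on a plane whose quadrupole moment is the asymptotic shear. The second limits how far this measure can spread, and its limiting form is \eqref{intro}.

Section~\ref{s2} recalls the Bondi expansion and describes the flat model of the construction. The results are stated in Section~\ref{s3}, where they are reduced to a statement about one outgoing null cone $\N$. Section~\ref{s4} derives the two focusing inequalities on $\N$. Section~\ref{s5} exploits the first, and Section~\ref{s6} adds the second and completes the proof. Section~\ref{s7} constructs the examples and returns to the asymptotic symmetries of $\mathrm{Ti}$.

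\section{Null infinity and the flat model}\label{s2}

Spacetimes are smooth, time-oriented and of signature $(-+++)$. The null energy condition is $R_{ab}k^ak^b\geq0$ for all null $k^a$. The round metric of $S^2\subset\R^3$ is $\gamma_{AB}$ and its connection is $D_A$. We write $a\lesssim b$ for $a\leq Kb$. Constants $K$ may depend on the spacetime and change from line to line.

\subsection{The Bondi expansion}

\begin{defi}\label{def}
A spacetime $(M,g)$ has a \textbf{future complete null infinity} if it is the interior of a manifold with boundary $\widetilde M=M\sqcup\scri$ with the following properties.
\begin{enumerate}
\item Near $\scri$ there are coordinates $(u,\Omega,\omega)$ with $\scri=\{\Omega=0\}=(u_-,\infty)\times S^2$, $-\infty\leq u_-<0$, and $\partial_u$ future directed. With $r=1/\Omega$,
\[
g=-e^{2\beta}(F\dd u^2+2\dd u\,\dd r)+r^2h_{AB}(\dd\omega^A-U^A\dd u)(\dd\omega^B-U^B\dd u),\quad\det h=\det\gamma,
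\]
and $\tilde g=\Omega^2g$ extends to $\scri$ as a $C^2$ metric.
\item There are smooth fields $m$ and $C_{AB}$ on $\scri$ such that, locally uniformly in $u$,
\begin{equation}\label{exp}
\begin{aligned}
h_{AB}&=\gamma_{AB}+r^{-1}C_{AB}+O(r^{-3/2}),&\beta&=O(r^{-3/2}),\\
U^A&=-\tfrac12r^{-2}D_BC^{AB}+O(r^{-5/2}),&F&=1-2r^{-1}m+O(r^{-3/2}),
\end{aligned}
\end{equation}
and the mass loss inequality holds:
\begin{equation}\label{loss}
\partial_u\Pm\leq-\tfrac18|\partial_uC|^2,\qquad\Pm:=m-\tfrac14D_AD_BC^{AB}.
\end{equation}
\item $\widetilde M$ is globally hyperbolic: it is strongly causal, and $J^+(\mathcal K)\cap J^-(\mathcal K')$ is compact for all compact $\mathcal K,\mathcal K'\subset\widetilde M$.
\end{enumerate}
\end{defi}

The first two conditions are those of Bondi and Sachs \cite{Bo,Sa}, in the conventions of \cite{FN}. The shear $C_{AB}$ is trace-free, and $\Pm$ is the supermomentum aspect of Moreschi \cite{Mo}. By Einstein's equations the two sides of \eqref{loss} differ by the flux of matter. The third condition, with the completeness of the generators, is our form of weak cosmic censorship. One may take for $M$ the region outside the black holes.

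We use the standard causality theory of $C^2$ metrics \cite{Mi}. By condition 3, a sequence of causal curves with convergent endpoints has a limit curve joining the limits. An achronal null geodesic has no conjugate points in its interior. Along it, under the null energy condition, a light cone has outward expansion at most $2/\lambda$ and area element at most $\lambda^2$ at affine distance $\lambda$ from its vertex. We refer to this as \emph{Raychaudhuri comparison}.

\subsection{The model}

Consider the cone $u=0$ of Minkowski space. A signal sent from its point $(r,\omega)$ reaches the generator $\xi\in S^2$ of $\scri$ at retarded time $rs$, where
\[
s:=1-\omega\cdot\xi .
\]
The past cone of $(u,\xi)\in\scri$, for $u>0$, therefore meets the cone $u=0$ along the graph
\[
r=\rho_0:=u/s .
\]
Write $\omega=\cos\theta\,\xi+\sin\theta\,\ee$ with $\ee\in T_\xi S^2$ of unit length. We introduce the stereographic coordinate
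\[
w=\cot(\theta/2)\,\ee\in T_\xi S^2\simeq\C,\qquad x=|w|,\qquad\jw=(1+x^2)^{1/2},
\]
which places $\xi$ at infinity. The operators $\nabla$, $\dive$ and $\Delta$ are the Euclidean ones in $w$. One has
\begin{equation}\label{model}
s=2\jw^{-2},\qquad\gamma=s^2|\dd w|^2,\qquad\nabla\log\rho_0=s\,w,\qquad D^AD_A\log\rho_0=1 .
\end{equation}
The covector $\varpi_0=D\log\rho_0\in T^*_\omega S^2$ has length $x$. For fixed $\omega$, the map $\xi\mapsto\varpi_0$ is again a stereographic projection, so
\begin{equation}\label{jac0}
\dd^2\varpi_0=s^{-2}\,\dd\xi .
\end{equation}

\section{The final mass aspect}\label{s3}

For a function $a$ of $u$ and $T\geq 2$ we define the logarithmic mean
\[
\langle a\rangle_T=\frac1{\log T}\int_1^T\Big(1-\frac uT\Big)^2a(u)\,\frac{\dd u}u .
\]
If $a$ has a limit at infinity, then $\langle a\rangle_T$ has the same limit. The Bondi four-momentum is $P=(Q_1,Q_{\omega^1},Q_{\omega^2},Q_{\omega^3})$.

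\subsection{Resulting constraints}

\begin{theo}\label{main}
Let $(M,g)$ have a future complete null infinity and satisfy the null energy condition.
\begin{enumerate}
\item For every smooth $f\geq0$ on $S^2$, $\liminf_{T\to\infty}\langle Q_f\rangle_T\geq0$.
\item Every sequence $T_i\to\infty$ has a subsequence along which $\langle m\rangle_{T_i}$ converges as a distribution. Each limit is a non-negative measure on $S^2$, with four-momentum $P(\infty)=\lim_{u\to\infty}P(u)$.
\end{enumerate}
In particular, if $m(u,\cdot)$ converges as a distribution, its limit is a non-negative measure.
\end{theo}

We call these limits \emph{final mass aspects}. They obey no other closed condition:

\begin{theo}\label{converse}
For every smooth function $m_\infty>0$ on $S^2$ there is a spacetime with a future complete null infinity, satisfying the dominant energy condition, whose mass aspect equals $m_\infty$ for all $u$.
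\end{theo}

Theorem~\ref{converse} is proved in Section~\ref{s7}. Theorem~\ref{main} will follow from an inequality between the data on one outgoing cone and the shear to its future.

\begin{theo}\label{cone}
Under the hypotheses of Theorem~\ref{main}, fix $u_0\geq0$ and set
\[
\bar C_{AB}(u,\xi)=2\int_0^1(1-t)\,C_{AB}(u_0+tu,\xi)\,\dd t .
\]
Then, for every smooth $f\geq0$,
\[
\int_{S^2}f\,\Pm(u_0,\cdot)+\frac14\liminf_{T\to\infty}\frac1{\log T}\int_1^T\frac{\dd u}u\int_{S^2}\bar C^{AB}D_AD_Bf\;\geq\;0 .
\]
\end{theo}

\subsection{Derivation of Theorem \ref{main}}

With $f=1$, Theorem~\ref{cone} gives $\int\Pm(u_0,\cdot)\geq0$ for all $u_0\geq0$. By \eqref{loss}, $\Pm$ then converges in $L^1(S^2)$ to some $\Pm_\infty$, and $\partial_uC$ is square integrable on $[0,\infty)\times S^2$.

Put $c(u)=\int C^{AB}D_AD_Bf$, and define $\bar c$ likewise from $\bar C$. Since $\int_t^T2(u-t)u^{-3}\dd u=(1-t/T)^2/t$, Fubini's theorem gives
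\[
\int_1^T\bar c(u)\frac{\dd u}u=\int_1^T\Big(1-\frac tT\Big)^2c(u_0+t)\frac{\dd t}t+O(1).
\]
The function $c(u_0+t)-c(t)$ is square integrable, because $c'$ is. By Cauchy--Schwarz the right-hand side is thus $\langle c\rangle_T\log T+O(1)$. Hence $\int f\Pm(u_0,\cdot)+\frac14\liminf\langle c\rangle_T\geq0$ for every $u_0$. As $4\pi Q_f=\int f\Pm+\frac14c$, letting $u_0\to\infty$ proves the first statement.

For a translation $f$ we have $c=0$, so $P(u)$ converges. For any smooth $f$, the first statement applied to $\sup|f|\pm f$ gives $\limsup|\langle Q_f\rangle_T|\leq P^0(\infty)\sup|f|$. The family $\langle m\rangle_T$ is therefore bounded, and so sequentially precompact, in the space of distributions. Its limits are non-negative distributions, that is, measures. \qed

\medskip
Sections~\ref{s4}--\ref{s6} prove Theorem~\ref{cone}. There we translate $u$ so that $u_0=0$, and write $\Pm$ for $\Pm(0,\omega)$.

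\section{Geometry of the initial cone $\N$}\label{s4}

\subsection{Fastest rays}

In the Bondi chart, a future causal curve satisfies $\dot u\geq0$ and
\begin{equation}\label{causal}
2\dot u\,\dot\Omega\leq F\Omega^2\dot u^2-e^{-2\beta}|\dot\omega-U\dot u|_h^2,
\end{equation}
with $\dot\Omega\leq0$ where $\dot u=0$. So $\dot\Omega\leq\Omega^2\dot u$ near $\scri$, and a future causal curve that meets $\scri$ can only continue along a generator.

\begin{lemm}\label{confine}
For each $T>0$ there is a radius $r_T$ with the following property. A causal curve from a point $(0,r,\omega)$ with $r\geq r_T$ to a point $(u,\xi)\in\scri$ with $u\leq T$ stays in the Bondi chart, in the region $\Omega\leq2/r$. Moreover $s\lesssim_Tu/r$.
\end{lemm}
\begin{proof}
For $r$ large, $\dot\Omega\leq\Omega^2\dot u$ keeps the curve in $\{\Omega\leq2/r\}$ until its retarded time reaches $T+1$. Suppose that this value is reached by a sequence of curves with $r\to\infty$. Prolong them along $\scri$ to $u=T$. A limit curve then runs from a point of $\scri$ with $u=T+1$ to one with $u=T$, which is impossible. Finally, \eqref{causal} gives $|\dot\omega|\lesssim(\dot u(\Omega^2\dot u-\dot\Omega))^{1/2}+\Omega^2\dot u$. Integrating with Cauchy--Schwarz, $\theta\lesssim_T(u/r)^{1/2}$.
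\end{proof}

Let $\N=\{u=0,\ r\geq R_0\}$, where $R_0\geq r_1$ will be fixed in Lemma~\ref{basic}. For $p=(r,\omega)\in\N$ we define the arrival time
\[
Z(p,\xi)=\inf\{u:(u,\xi)\in J^+(p)\}\in[0,\infty].
\]
It vanishes only for $\xi=\omega$. We label the future null directions at $p$ transverse to $\N$ by $\varpi\in T_\omega^*S^2$, using the null vector $k_\varpi$ such that
\[
-g(k_\varpi,\cdot)|_{T_p\N}=\dd r-r\varpi .
\]

\begin{lemm}\label{rays}
The set $\{0<Z<\infty\}$ is open in $\N\times S^2$, and $Z$ is locally semiconcave on it. For $(p,\xi)$ in this set, $p$ is joined to $(Z(p,\xi),\xi)$ by a null geodesic $c(\lambda)=\exp_p(\lambda k_\varpi)$ that is achronal in $M$, with $E:=\lim_{\lambda\to\infty}\dd r/\dd\lambda\in(0,\infty)$. For each such \textbf{fastest ray} there is a $C^2$ function $\hat Z\geq Z$ near $(p,\xi)$ satisfying, at that point,
\begin{equation}\label{support}
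\hat Z=Z,\qquad\dd\hat Z|_{T_p\N}=E^{-1}(\dd r-r\varpi).
\end{equation}
\end{lemm}
\begin{proof}
By the limit curve theorem, $Z$ is lower semicontinuous and the infimum is attained by a causal curve $c$. This curve meets $\scri$ only at its endpoint $q$. Extend $\tilde g$ across $\scri$ near $q$. Since $\scri$ is null, future timelike curves cross it only outwards.

If a point of $c$ lay in $I^+(p)$, push-up would place a neighbourhood of $q$ in $\scri$ inside $J^+(p)$, contradicting minimality. So $c$ is an achronal null geodesic. It is transverse to $\scri$, because the generators are geodesics. At $\scri$ we have $\tilde g=2\dd u\,\dd\Omega+\gamma$, and affine parameters are related by $\dd\tilde\lambda=\Omega^2\dd\lambda$. Thus $c$ is future complete, and $\dd r/\dd\lambda$ tends to $E=-\lim g(\dot c,\partial_u)>0$.

Cut $c$ into finitely many pieces lying in convex neighbourhoods, using $\tilde g$ for the last. Through each intermediate vertex draw the integral curve of a fixed timelike vector field. Given $(p',\xi')$ near $(p,\xi)$, send a light signal from $p'$ to the first curve, from there to the second, and so on, ending on the generator $\xi'$. Each step is a transverse zero of a $C^2$ world function. The final retarded time $\hat Z(p',\xi')\geq Z(p',\xi')$ is therefore $C^2$. In a variation through null geodesics, $g(\dot c,\delta c)$ is constant on each piece, and this gives \eqref{support}.

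Openness and continuity follow. Fastest rays with $(p,\xi)$ in a compact subset form a compact family, so the $C^2$ bounds on $\hat Z$ are locally uniform. Hence $Z$ is locally semiconcave.
\end{proof}

For $u>0$ and $\xi\in S^2$, the curved analogue of $\rho_0$ is the function of $\omega\neq\xi$ given by
\[
\rho=\sup\big(\{R_0\}\cup\{r\geq R_0:Z(r,\omega,\xi)\leq u\}\big).
\]
It is non-decreasing in $u$, and Lemma~\ref{confine} gives
\begin{equation}\label{crude}
\rho\lesssim_T1+\rho_0\qquad(u\leq T).
\end{equation}
By \eqref{support}, $Z$ increases strictly with $r$ where $0<Z<\infty$. Where $\rho>R_0$ we have $Z(\rho,\omega,\xi)=u$, and solving $\hat Z=u$ gives lower support functions for $\rho$. Where $\rho=R_0$, the constant is a lower support function. As $\rho$ is upper semicontinuous, it is locally semiconvex in $\omega$. At a point of differentiability with $\rho>R_0$, the fastest ray has $\varpi=D\log\rho$.

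\subsection{Two consequences of focusing}

\begin{prop}\label{first}
With the metric coefficients evaluated at $(0,\rho(\omega),\omega)$, one has
\[
\mathcal L\rho:=D_A\big(e^{2\beta}h^{AB}D_B\log\rho+\rho\,U^A\big)-U^AD_A\rho-F\;\geq\;-K\,\mathbf 1_{\{\rho=R_0\}}
\]
as distributions on $S^2\setminus\{\xi\}$. The constant $K$ is independent of $u$ and $\xi$.
\end{prop}
\begin{proof}
Consider first a smooth graph $r=\rho(\omega)$ in $\N$. Let $L$ be its null normal with $\dd u(L)=1$, and $\Theta$ the expansion along $L$. Modulo vectors tangent to the graph, $\partial_u=L+\alpha\,\partial_r$, where
\[
2\alpha=F+2U^AD_A\rho+e^{2\beta}\rho^{-2}h^{AB}D_A\rho\,D_B\rho .
\]
The expansion along $\partial_r$ is $2/\rho$. Computing the variation of area along $\varphi\,\partial_u$ from the metric, we get
\[
\int\varphi\,(\rho^2\Theta+2\alpha\rho)\,\dd\omega=-\int\big(e^{2\beta}h^{AB}D_B\rho+\rho^2U^A\big)D_A\varphi\,\dd\omega .
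\]
This says that $\mathcal L\rho=\rho\,\Theta$.

For our semiconvex $\rho$, the distribution $\mathcal L\rho$ is a measure with non-negative singular part. By Alexandrov's theorem \cite{EG}, it suffices to check the inequality at points of twice differentiability. Almost everywhere on $\{\rho=R_0\}$ it holds with $K=\sup|\mathcal LR_0|$.

At a point with $\rho>R_0$, take the fastest ray $c$. The past light cone of $c(\lambda)$ is smooth near $c(0)$ and lies in $J^-(u,\xi)$. It cuts $\N$ in a smooth graph $\rho_\lambda$ that touches $\rho$ from below. By ellipticity and Raychaudhuri comparison, $\mathcal L\rho\geq\mathcal L\rho_\lambda\geq-O(1/\lambda)$ at that point. Now let $\lambda\to\infty$.
\end{proof}

\begin{prop}\label{second}
For almost every $p=(r,\omega)\in\N$ and every Borel function $G\geq0$ on $T^*_\omega S^2$,
\[
\int_{\{\xi\,:\,0<Z<\infty\}}\frac{G(\varpi)}{(\partial_rZ)^2}\,\dd\xi\;\leq\;\int_{T_\omega^*S^2}G\,\dd^2\varpi .
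\]
On the left, $\varpi$ labels the fastest ray from $p$ to the generator $\xi$.
\end{prop}
\begin{proof}
For almost every $p$, the function $Z$ is differentiable at $(p,\xi)$ for almost every $\xi$ in the domain of integration. By \eqref{support}, the fastest ray is then unique and $\partial_rZ=1/E$.

Let $\Xi(\varpi)\in S^2$ be the generator reached by $\exp_p(\lambda k_\varpi)$. This is a $C^1$ map on an open set. A variation $\delta\varpi$ gives $|\delta k_\varpi|^2=h^{AB}\delta\varpi_A\delta\varpi_B$, and $\det h=\det\gamma$. Along a fastest ray, Raychaudhuri comparison therefore bounds the area element of the light cone of $p$ by $\lambda^2\dd^2\varpi$. Multiplying by $\Omega^2$ and letting $\lambda\to\infty$ gives $|\mathrm{Jac}\,\Xi|\leq E^{-2}$. The area formula, applied to $\Xi$ on the set of fastest rays, concludes the proof.
\end{proof}

\subsection{Recovering the shear}

Our unknown from now on is
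\[
\phi=\log(\rho/\rho_0).
\]

\begin{lemm}\label{shear}
For $0<u\leq T$ and $\rho_0$ sufficiently large in terms of $T$,
\[
\phi=-\frac{\bar C(u,\xi)(\ee,\ee)}{2\rho_0}+O_T(\rho_0^{-3/2}).
\]
\end{lemm}
\begin{proof}
Put $\epsilon=1/\rho_0$, so that $s=u\epsilon$ and $\theta^2=2s(1+s/6+O(s^2))$. Consider a null curve from the generator $\omega$ of $\N$ to $(u,\xi)$, with retarded time $tu$ for $t\in[0,1]$. Write $\Omega=\epsilon y(t)$ and $\dd\omega/\dd t=\theta\vv(t)$. Equality in \eqref{causal} reads
\[
-y'=\frac1{2s}e^{-2\beta}|\theta\vv-uU|_h^2-\frac s2Fy^2,\qquad y(1)=0 .
\]
Use normal coordinates at $\xi$. As long as $y=O(1)$ and the curve stays within $O(\theta)$ of $\xi$, \eqref{exp} gives
\begin{equation}\label{ode}
-y'=\Big(1+\frac s6\Big)|\vv|_\gamma^2+\epsilon y\,C(tu,\xi)(\vv,\vv)-\frac s2y^2+O\big(\epsilon^{3/2}(1+|\vv|^2)\big).
\end{equation}
For the choice $\vv=-\ee$ we get $y=1-t+O(\epsilon)$. The two terms in $s$ then cancel upon integration, and
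\begin{equation}\label{y0}
y(0)=1+\tfrac\epsilon2\bar C(\ee,\ee)+O(\epsilon^{3/2}).
\end{equation}
So $\rho_0/\rho$ is at most the right-hand side of \eqref{y0}.

Now take a fastest ray from $(\rho,\omega)$, for which $y(0)=\rho_0/\rho$. By Lemma~\ref{confine} it stays in the chart, with $y\leq3$. It has $\dot u\neq0$, as it is not a generator of an outgoing cone. The exact equation gives $\int|\vv|^2=O(1)$, so \eqref{ode} applies and gives $\int|\vv|_\gamma^2\leq1+O(\epsilon)$. Since $\int\vv=-\ee$ and $\gamma$ is Euclidean up to $O(\theta^2)$, it follows that $\int|\vv+\ee|^2=O(\epsilon)$. Hence $y=1-t+O(\epsilon^{1/2})$. Insert this in \eqref{ode} and use $\int|\vv|_\gamma^2\geq1$. We find that $y(0)$ is at least the right-hand side of \eqref{y0}.
\end{proof}

\section{Geometry of the sections $r=\rho$}\label{s5}

In this section $u$ and $\xi$ are parameters, and $\phi$ is a locally Lipschitz function of $w\in\C$. All estimates are uniform in $\xi$. We write
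\[
A_0=\{x<1\},\qquad A_j=\{2^{j-1}\leq x<2^j\},\qquad[\varphi]_{p,j}=\Big(\frac1{|A_j|}\int_{A_j}|\varphi|^p\Big)^{1/p},\qquad Y=\jw|\nabla\phi| .
\]
The mean of $\varphi$ over the circle of radius $x$ is $\varphi^\circ(x)$.

\subsection{The focusing measure}

By Proposition~\ref{first} and \eqref{model}, the measure $\mu:=s^2(\mathcal L\rho+K\mathbf 1_{\{\rho=R_0\}})$ on $\C$ is non-negative, and
\begin{equation}\label{eq1}
\Delta\phi=\mu-\dive V-W .
\end{equation}
Here $V$ and $W$ are $s^2$ times, respectively,
\[
(e^{2\beta}h^{AB}-\gamma^{AB})D_B\log\rho+\rho\,U^A\qquad\text{and}\qquad1-F-U^AD_A\rho+K\mathbf 1_{\{\rho=R_0\}} .
\]
From \eqref{exp},
\begin{equation}\label{VW}
|V|+\jw^2|W|\leq\rho^{-1}\big(K_0|\nabla\phi|+K\jw^{-1}\big),
\end{equation}
where $K_0$ does not depend on $R_0$.

For $\rho=\rho_0$, the leading parts of the two expressions above are
\[
\frac1u\Big(C^{AB}D_Bs-\frac s2D_BC^{AB}\Big)\qquad\text{and}\qquad\frac1u\Big(2ms-\frac12D_BC^{AB}D_As\Big).
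\]
As $D_AD_Bs$ is pure trace, the divergence of the first plus the second is $2s\Pm/u$. Thus
\begin{gather}
\Delta\phi=\mu-\frac2us^3\Pm-\dive V_1-W_1,\label{eq2}\\
\jw|V_1|+\jw^2|W_1|\lesssim\rho_0^{-1}|e^{-\phi}-1|+\rho^{-1}Y+\rho^{-3/2}.\label{VW1}
\end{gather}
We set
\[
v_j=\big[\jw|V_1|+\jw^2|W_1|\big]_{1,j},\qquad n_j=\mu\Big(\bigcup_{k\geq j}A_k\Big).
\]

\begin{lemm}\label{bounded}
If $u\leq T$ and $4^ju$ is large in terms of $T$, then $[Y]_{2,j}\lesssim_T(4^ju)^{-1}$. If also $u\geq1$, then $v_j+n_j\lesssim_T2^{-3j}$.
\end{lemm}
\begin{proof}
Let $\epsilon=(4^ju)^{-1}$ and rescale a slightly enlarged $A_j$ to unit size. There $|\phi|\leq K\epsilon$ by Lemma~\ref{shear}, and $|V|+|W|\lesssim\epsilon(1+|\nabla\phi|)$. Test \eqref{eq1} with $\varphi^2(\phi+K\epsilon)\geq0$, where $\varphi$ is a cut-off. For small $\epsilon$ this gives $\int\varphi^2|\nabla\phi|^2\lesssim\epsilon^2$. The bound on $v_j$ follows from \eqref{VW1}. Since $\bar C$ is trace-free, $\phi^\circ=O(\rho_0^{-3/2})$. Testing \eqref{eq2} with a radial cut-off then bounds $\mu(A_j)$.
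\end{proof}

Let $u\geq1$. By Lemma~\ref{bounded}, the right-hand side of \eqref{eq2} can be paired with any $C^1$ function $H$ such that $|H|+\jw|\nabla H|\lesssim\jw^2$. We denote the result by $(\Delta\phi,H)$. Lemma~\ref{shear} gives $\phi=-\bar C(\ee,\ee)/(ux^2)+O_u(x^{-3})$. Green's formula then yields, for affine $\ell$ and trace-free symmetric $Q$,
\begin{equation}\label{moments}
(\Delta\phi,\ell)=0,\qquad\big(\Delta\phi,Q(w,w)\big)=\frac4u\oint Q(\ee,\ee)\,\bar C(\ee,\ee)\,\dd\ee=\frac{2\pi}u\bar C^{AB}Q_{AB}.
\end{equation}
By Liouville's theorem we also have
\begin{equation}\label{cauchy}
\partial_w\phi=\frac1{4\pi w}*(\mu-\dive V-W).
\end{equation}

The measure $\mu$ could a priori have mass at arbitrarily large $x$, making $\phi$ large. We separate this effect by writing
\[
\phi=N+\phi_*,\qquad N(x)=\frac1{2\pi}\int\log^+\frac{|w'|}x\,\dd\mu(w')\geq0 .
\]
Then $2\pi xN'(x)=-\mu(|w|>x)$. Pairing \eqref{eq1} with $\log^+(|w|/x)$ gives Jensen's formula
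\begin{equation}\label{jensen}
2\pi\phi_*^\circ(x)=\int_{|w|>x}\Big(\frac{V\cdot w}{|w|^2}-W\log\frac{|w|}x\Big)\dd^2w .
\end{equation}
The same formula holds with $(V,W)$ replaced by $(V_1,W_1+2s^3\Pm/u)$.

\subsection{Estimates at late times}

We use the following facts \cite{Gr}. Convolution with $1/w$ maps finite measures to $L^{2,\infty}$. Its first derivatives are bounded on $L^{2,\infty}$ and on $L^p$ for $1<p<\infty$. If $\|\nabla\varphi\|_{L^{2,\infty}}\leq\delta$, then $[\jw\nabla\varphi]_{p,j}\lesssim_p\delta$ for $p<2$. In that case the inequalities of Poincar\'e and John--Nirenberg show that $\exp(|\varphi-\varphi_j|/K\delta)$ has bounded mean on $A_j$, where $\varphi_j$ is the mean of $\varphi$ there.

\begin{lemm}\label{basic}
For $R_0$ large enough there is $T_0\geq3$ such that, for $u\geq T_0$ and all $j$,
\[
\mu(\C)+\|\nabla\phi\|_{L^{2,\infty}}\lesssim u^{-1},\qquad[e^{|\phi_*|}]_{100,j}\lesssim1,\qquad[\rho^{-1}]_{100,j}\lesssim4^{-j}u^{-1}.
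\]
In particular $Z<\infty$ almost everywhere.
\end{lemm}
\begin{proof}
For $u\geq1$, the quantity $\delta=\mu(\C)+\|\nabla\phi\|_{L^{2,\infty}}$ is finite by Lemma~\ref{bounded}. By \eqref{moments}, $\mu(\C)=\int W$. So \eqref{cauchy} and \eqref{VW} give
\[
\delta\leq K_1\big(\|V\|_{L^{2,\infty}}+\|W\|_{L^1}\big)\leq K_2\frac{K_0}{R_0}\,\delta+K\|\rho^{-1}\jw^{-1}\|_{L^2},
\]
with $K_1,K_2$ absolute. Fix $R_0\geq2K_0K_2$, so that $\delta\lesssim\|\rho^{-1}\jw^{-1}\|_{L^2}$.

Monotonicity in $u$ and Lemma~\ref{shear} at $u=1$ give $\rho\gtrsim\jw^2$. Hence $\delta\lesssim1$, and by \eqref{jensen} the mean of $\phi_*$ on $A_j$ is bounded. Also $\|\nabla\phi_*\|_{L^{2,\infty}}\lesssim\delta$, so $[\phi_*]_{1,j}\lesssim1$. Therefore $\rho^{-1}\leq\rho_0^{-1}e^{-\phi_*}$ tends to zero in measure on each $A_j$ as $u\to\infty$, uniformly in $\xi$. By domination, $\delta\to0$.

Once $\delta$ is small, the John--Nirenberg inequality gives the second estimate. The third follows, and it implies $\delta\lesssim1/u$. Finally, $\rho$ increases to infinity almost everywhere, which is the last claim.
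\end{proof}

From now on $u\geq T_0$, unless stated otherwise. Define
\[
a_j=[\,|\phi_*|+Y\,]_{7/4,j},\qquad z_j=\big[\,|\phi_*^\circ|+x|\partial_x\phi_*^\circ|\,\big]_{1,j},\qquad\Err=u^{-3/2}+u^{-1}\sum_k2^{k/2}n_k .
\]

\begin{lemm}\label{decay}
One has
\begin{align}
a_j&\lesssim\sum_{k\leq j}2^{k-j}n_k+2^{-j}u^{-1}\lesssim u^{-1},\label{a1}\\
a_j&\lesssim\sum_{k\leq j}4^{k-j}n_k+\sum_{k>j}2^{k-j}n_k+(j+1)4^{-j}u^{-1},\label{a2}\\
v_j&\lesssim2^{-5j/2}\Err,\qquad z_j\lesssim\min\big(4^{-j}u^{-1},\ 16^{-j}u^{-1}+2^{-5j/2}\Err\big).\label{vz}
\end{align}
\end{lemm}
\begin{proof}
Lemma~\ref{basic}, \eqref{VW} and H\"older's inequality give $[\jw|V|+\jw^2|W|]_{7/4,k}\lesssim4^{-k}/u$. With \eqref{jensen} this proves $z_j\lesssim4^{-j}/u$. By Poincar\'e's inequality, $a_j\lesssim[Y]_{7/4,j}+n_j+z_j$. For \eqref{a1} and \eqref{a2} it thus remains to bound $Y$, and for $j=0$ Lemma~\ref{basic} does so.

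Let $j\geq1$ and $w\in A_j$. By \eqref{moments}, the kernel $1/(w-w')$ in \eqref{cauchy} may be replaced by $(w'/w)^l/(w-w')$ with $l=1$ or $l=2$. The sources in $A_k$ then contribute to $[Y]_{7/4,j}$ at most a constant times
\[
(n_k+4^{-k}u^{-1})\cdot\begin{cases}2^{l(k-j)},&k\leq j,\\2^{(l-1)(k-j)},&k>j.\end{cases}
\]
For $|k-j|\geq2$ this follows from the size of the kernel and of its derivative in $w'$. For $|k-j|\leq1$ it follows from the mapping properties recalled above. Summing over $k$ gives \eqref{a2} when $l=2$. When $l=1$ we keep $\mu(A_k)$ in place of $n_k$ for $k>j$, and use $\sum_{k>j}\mu(A_k)\leq n_j$. This gives \eqref{a1}.

Next, $|e^{-\phi}-1|\leq|\phi_*|e^{|\phi_*|}+N$ and $[N]_{1,j}\lesssim\sum_{k\geq j}n_k$. So \eqref{VW1} gives
\[
v_j\lesssim4^{-j}u^{-1}\Big(a_j+\sum_{k\geq j}n_k\Big)+2^{-3j}u^{-3/2},
\]
which is $\lesssim2^{-5j/2}\Err$ by \eqref{a1}. The second form of \eqref{jensen} gives the remaining bound on $z_j$.
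\end{proof}

\section{Averages over null infinity}\label{s6}

We now integrate over the point $(u,\xi)$. The symbol $\iint$ stands for $\int_{T_0}^\infty\dd u\int_{S^2}\dd\xi$, and $\iint^T$ for the same integral restricted to $u\leq T$.

\subsection{The integrated magnification inequality}

Let $b:(0,2]\to(0,\infty)$ be smooth and non-decreasing, and put $\kappa(t)=tb'(t)/b(t)$. We call $b$ \emph{admissible} if, for some constant $K_b$,
\[
b(t)\leq K_bt^{7/8},\qquad\kappa+|t\kappa'|\leq K_b,\qquad b(t)\leq K_b(t/t')^{4/3}b(t')\quad(t'\leq t).
\]
We write $B_j=16^jb(4^{-j})$ and, for $R\geq2$, $\psi(r)=\psi_R(r)=(1+r/R)^{-2}$.

\begin{prop}\label{master}
For $b$ admissible and $f\geq0$ smooth,
\begin{multline*}
\iint\!\int_\C f(\omega)\Big(\frac{b(s)}s\,\rho_0\psi'(\rho_0)\,\phi_*+\frac12b'(s)\,\psi(\rho_0)\,x\partial_x\phi\Big)\dd^2w\\
\geq-K-K\iint\sum_jB_j\,\psi(4^ju)\,a_j^{3/2}.
\end{multline*}
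The constant $K$ depends on $f$ and $K_b$, but not otherwise on $b$, and not on $R$.
\end{prop}
\begin{proof}
Both sides converge absolutely, since $a_j\lesssim1/u$ and $B_j\lesssim2^{9j/4}$.

Fix a smooth $\chi>0$ on $(0,\infty)$, equal to $1$ on $[1,\infty)$, with $0\leq t\chi'/\chi\leq1/6$ and $t\chi'/\chi=1/6$ for small $t$. Set
\[
S(\varpi)=\frac2{1+|\varpi|^2},\qquad G(r,\varpi)=\psi(r)\,b(S(\varpi))\,\chi(rS(\varpi)),\qquad G_0=G(r,\varpi_0).
\]
Note that $S(\varpi_0)=s$. Since $7/8+1/6>1$, the function $G$ is integrable in $(r,\varpi)$. The inequality of arithmetic and geometric means gives
\[
\frac G{(\partial_rZ)^2}+2\,\frac{G_0^{3/2}}{s^3G^{1/2}}\,\partial_rZ\;\geq\;3\,\frac{G_0}{s^2}.
\]
Integrate in $\xi$, recalling that $Z<\infty$ almost everywhere. By Proposition~\ref{second} and \eqref{jac0},
\[
\int\frac{G_0^{3/2}}{s^3G^{1/2}}\,\partial_rZ\,\dd\xi\;\geq\;\int\frac{G_0}{s^2}\,\dd\xi .
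\]
Multiply by $f(\omega)$, and integrate over $\omega$ and over $r>R_*$, where $R_*>R_0$ is chosen below. Substitute $u=Z$ on the left and $u=rs$ on the right. The result is
\begin{equation}\label{exact}
\int_0^\infty\!\dd u\int\dd\xi\int_\C f\,\frac{b(s)}s\,\psi(\rho_0)\chi(u)\Big(\mathbf 1_{\{\rho>R_*\}}\mathcal R-\mathbf 1_{\{\rho_0>R_*\}}\Big)\dd^2w\geq0,
\end{equation}
where
\[
\mathcal R=\frac{\psi(\rho_0e^\phi)}{\psi(\rho_0)}\Big(\frac{b(s)}{b(se^{-\upsilon})}\Big)^{1/2}\frac{\chi(ue^\phi)^{3/2}}{\chi(u)\,\chi(ue^{\phi-\upsilon})^{1/2}},\qquad e^\upsilon:=\frac s{S(D\log\rho)} .
\]
By \eqref{model}, $e^\upsilon=1+x\partial_x\phi+Y^2/4\leq(1+Y)^2$. As a function of $(\phi,\upsilon)$, $\log\mathcal R$ vanishes at the origin and has bounded first and second derivatives. Moreover $\mathcal R\lesssim e^{3|\phi|}(1+Y)^{3/2}$, because $4/3+1/6=3/2$.

\emph{The range $u\leq T_0$.} By \eqref{crude}, we can choose $R_*$ so that Lemmas~\ref{shear} and \ref{bounded} apply on $\{\rho_0>R_*/2\}$, and so that the integrand of \eqref{exact} is supported in that set, with $|\phi|\leq\log2$ there. In the variables $(u,\rho_0,\ee)$, the weight satisfies
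\[
\frac{b(s)}s\,\psi\chi\,\dd^2w\,\dd u\lesssim u^{-23/24}\rho_0^{1/8}\,\dd\rho_0\,\dd\ee\,\dd u .
\]
A term whose means on the annuli $A_j$ are $O(\rho_0^{-3/2})$ thus contributes $O(1)$. This disposes of the region $\rho_0\leq2R_*$. Elsewhere both indicators equal one, and
\[
\mathcal R-1\leq\alpha_1\phi+\alpha_2\,x\partial_x\phi+K(|\phi|+Y)^{3/2},
\]
where $\alpha_1$, $\alpha_2$ and $x\partial_x\alpha_2$ are bounded functions of $(u,x)$. The last term has means $O(\rho_0^{-3/2})$. So does the error made by replacing $f(\omega)$ with $f(\xi)$ in the linear terms, since $|\omega-\xi|\lesssim\rho_0^{-1/2}$. After this replacement only $\phi^\circ=O(\rho_0^{-3/2})$ appears, and its derivative is removed by an integration by parts in $x$. This range therefore contributes at most $K$ to \eqref{exact}.

\emph{The range $u\geq T_0$.} The bracket in \eqref{exact} is at most $\mathcal R-1+\mathbf 1_{\{\rho_0\leq R_*\}}$, and the last term contributes $O(1)$. Since $\phi_*\leq\phi$, $\chi\leq1$ and $\chi(u)=1$, the monotonicity of $\psi$ and $\chi$ gives
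\[
\mathcal R\leq\frac{\psi(\rho_0e^{\phi_*})}{\psi(\rho_0)}\Big(\frac{b(s)}{b(se^{-\upsilon})}\Big)^{1/2}\chi(ue^{\phi_*-\upsilon})^{-1/2}.
\]
We use Taylor's formula where $|\phi_*|+Y$ is small, and the growth bound elsewhere, to get
\[
\mathcal R-1\leq\frac{\rho_0\psi'(\rho_0)}{\psi(\rho_0)}\,\phi_*+\frac{\kappa(s)}2\,x\partial_x\phi+Ke^{3|\phi_*|}(|\phi_*|+Y)^{3/2}.
\]
By H\"older's inequality with exponents $7$ and $7/6$, and Lemma~\ref{basic}, the last term has mean $\lesssim a_j^{3/2}$ on $A_j$. The weight on $A_j$ is comparable to $B_j\psi(4^ju)/|A_j|$, and the proposition follows.
\end{proof}

\subsection{Moments of the focusing measure}

The next estimate replaces any assumption of uniformity along $\scri$. What matters is that the exponent $9/4$ exceeds $2$, so that the quadrupole moment in \eqref{moments} passes to the limit.

\begin{prop}\label{tight}
For $T\geq T_0$ and $j\geq0$,
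\[
\iint^Tn_j\lesssim2^{-9j/4}(j+\log T).
\]
Moreover $\iint\Err<\infty$.
\end{prop}
\begin{proof}
Take $f=1$ and $b$ admissible with $\kappa\geq7/8$. Only circle means enter the left-hand side of Proposition~\ref{master}. On $A_j$ we have $x\partial_x\phi^\circ\leq-n_{j+1}/2\pi+x\partial_x\phi_*^\circ$. Together with $n_0\lesssim1/u$, this gives
\begin{equation}\label{Sigma}
\Sigma(R):=\iint\sum_jB_j\psi_R(4^ju)\,n_j\lesssim\log R+\iint\sum_jB_j\psi_R(4^ju)\big(z_j+a_j^{3/2}\big).
\end{equation}
Each $\Sigma(R)$ is finite. For any $T_1$, Lemma~\ref{bounded} and \eqref{a2} show that the range $u\leq T_1$ contributes at most a constant $K_{T_1}$ to the term in $a_j^{3/2}$.

\emph{First choice: $b=t^{4/3}$.} Here $B_j=2^{4j/3}$, and $\sum B_jz_j\lesssim1/u$. From \eqref{a1}, H\"older's inequality and $n_k\lesssim1/u$,
\[
a_j^{3/2}\lesssim u^{-1/2}\sum_{k\leq j}2^{-7(j-k)/5}n_k+2^{-3j/2}u^{-3/2}.
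\]
Since $7/5>4/3$ and $\psi_R$ decreases, \eqref{Sigma} becomes $\Sigma(R)\leq K_{T_1}\log R+KT_1^{-1/2}\Sigma(R)$. Taking $T_1$ large gives $\Sigma(R)\lesssim\log R$. With $R=4^jT$ we obtain $\iint^Tn_j\lesssim2^{-4j/3}(j+\log T)$. Hence $\iint^T\sum2^{k/2}n_k\lesssim\log T$, which implies $\iint\Err<\infty$.

\emph{Second choice: $b=t^{7/8}\big(Lt/(1+Lt)\big)^{11/24}$, with $L\geq1$.} This weight is admissible uniformly in $L$. It has $7/8\leq\kappa\leq4/3$, so
\[
2^{4/3}\leq B_{j+1}/B_j\leq2^{9/4}.
\]
By \eqref{vz}, $\sum B_jz_j\lesssim1/u+\Err$. Combining \eqref{a2} with $a_j,n_k\lesssim1/u$ gives
\[
a_j^{3/2}\lesssim u^{-1/2}\Big(\sum_{k\leq j}2^{-5(j-k)/2}n_k+\sum_{k>j}2^{k-j}n_k\Big)+2^{-5j/2}u^{-3/2}.
\]
The sum over $k\leq j$ is treated as before, since $5/2>9/4$. For $k=j+i>j$ we use $2^iB_j\leq2^{-i/3}B_k$ and $\psi_R(4^ju)=\psi_{4^iR}(4^ku)$. Thus, uniformly in $L$,
\[
\Sigma(R)\leq K_{T_1}\log R+KT_1^{-1/2}\sum_{i\geq0}2^{-i/3}\,\Sigma(4^iR).
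\]
Now $\sup_{R\geq2}\Sigma(R)/\log R$ is finite by the first choice, because $b\leq L^{11/24}t^{4/3}$. For $T_1$ large, the last inequality bounds this supremum independently of $L$. Let $L\to\infty$ and take $R=4^jT$.
\end{proof}

\begin{coro}\label{flux}
For smooth $f\geq0$ and $k\in C_c^\infty(0,\infty)$ with $k\geq0$,
\[
\liminf_{T\to\infty}\frac1{\log T}\iint^T\!\int_\C f(\omega)\,k(x)\,x\partial_x\phi\;\dd^2w\geq0 .
\]
\end{coro}
\begin{proof}
Define $b_0$ by $b_0(0)=0$ and $b_0'(s)=k(x)$. For $\eta>0$ the weight $b=b_0+\eta t^{4/3}$ is admissible. We apply Proposition~\ref{master} to it, with $R=T$.

By \eqref{a2} and Proposition~\ref{tight}, $\iint^{T'}\sum2^{4j/3}a_j\lesssim\log T'$ for all $T'\geq T_0$. As $a_j^{3/2}\lesssim u^{-1/2}a_j$, the right-hand side of Proposition~\ref{master} is bounded below independently of $T$.

The left-hand side is linear in $b$. The part coming from $\eta t^{4/3}$ is $O(\eta\log T)$. The part coming from $b_0$ involves finitely many annuli, on which $a_j\lesssim1/u$. In it, the term with $\psi'$ is $O(1)$, and replacing $\psi(\rho_0)$ by $\mathbf 1_{\{u\leq T\}}$ costs $O(1)$. Divide by $\log T$, let $T\to\infty$, and then let $\eta\to0$.
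\end{proof}

\subsection{Derivation of Theorem \ref{cone}}

Choose $T_i\to\infty$ realising the lower limit in the statement. We regard $(\log T_i)^{-1}\iint^{T_i}\mu$ as a measure on the tangent bundle $TS^2\ni(\xi,w)$. By Proposition~\ref{tight}, its moments of order $17/8$ are bounded. A subsequence therefore converges to a measure $\mu_\infty\geq0$, against all continuous functions of at most quadratic growth. Put
\[
\nu=\mu_\infty-2s^3\Pm(\omega)\,\dd^2w\,\dd\xi .
\]
By \eqref{eq2}, \eqref{vz} and $\iint\Err<\infty$, for smooth $H$ with $|H|+\jw|\nabla H|\lesssim\jw^2$,
\[
\frac1{\log T_i}\iint^{T_i}(\Delta\phi,H)\longrightarrow\int H\,\dd\nu .
\]
Let $Q$ be the trace-free part of $D_AD_Bf$ at $\xi$. By \eqref{moments}, $\nu$ annihilates functions that are affine in $w$, and the inequality to be proved is
\begin{equation}\label{goal}
8\pi\int_{S^2}f\,\Pm+\int Q(w,w)\,\dd\nu\geq0 .
\end{equation}

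For a function $\varphi(\xi,w)$ and $k$ as in Corollary~\ref{flux}, define
\[
H[\varphi](\xi,w')=\re\int_\C\varphi(\xi,w)\,k(x)\,\frac w{w-w'}\,\dd^2w .
\]
Since $x\partial_x\phi=2\re(w\partial_w\phi)$, \eqref{cauchy} and Corollary~\ref{flux} give
\begin{equation}\label{limit}
\int H[f(\omega)]\,\dd\nu\geq0 .
\end{equation}
For the constant function, $H[1]=\int_{x>|w'|}k\,\dd^2w$. As $\nu$ has total mass zero, \eqref{limit} with $f=1$ says that $\nu(|w'|>x)\leq0$ for almost all $x$. Consequently
\begin{equation}\label{tail}
|\nu|(|w'|>x)\lesssim x^{-4}.
\end{equation}

Now take $k(x)=L^2k_1(x/L)$, where $k_1\geq0$ is supported in $[1,2]$ and $\int k_1x^{-4}\dd^2w=1$. Then $\int kx^{-4}\dd^2w=1$ for every $L$. Since $\theta=2/x+O(x^{-3})$, Taylor's formula gives
\[
f(\omega)=f(\xi)+f_1+f_2,\qquad f_1=\frac2x\,\ee^AD_Af,\qquad f_2=\frac2{x^2}\,\ee^A\ee^BD_AD_Bf+O(x^{-3}).
\]
We let $L\to\infty$ in the three corresponding terms of \eqref{limit}.

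\emph{The constant term.} Modulo a function of $\xi$, $H[f(\xi)]$ equals $-f(\xi)\int_{x<|w'|}k\,\dd^2w$. The contribution of $\mu_\infty$ to its integral is non-positive. Also $\int_{|w'|>x}2s^3\dd^2w'=8\pi(1+x^2)^{-2}$, and $\omega\to\xi$ as $|w'|\to\infty$. Hence
\[
\limsup_{L\to\infty}\int H[f(\xi)]\,\dd\nu\leq8\pi\int_{S^2}f\,\Pm .
\]

\emph{The linear term.} For $|w'|<L$, expand $w/(w-w')$ in powers of $w'/w$. Only the first power survives the angular integration. So $H[f_1]$ agrees on that disc with a linear function $\ell$, and $|\ell|\lesssim L^2|w'|$. Everywhere $|H[f_1]|\lesssim L^3$. By \eqref{tail},
\[
\Big|\int H[f_1]\,\dd\nu\Big|\lesssim L^2\int_{|w'|\geq L}|w'|\,\dd|\nu|\lesssim L^{-1}.
\]

\emph{The quadratic term.} Modulo affine functions,
\[
H[f_2]=\re\Big(w'^2\int_\C\frac{f_2\,k}{w(w-w')}\,\dd^2w\Big).
\]
This is $O(|w'|^2)$ uniformly in $L$. Regard $\ee$ as a unit complex number and write $Q(w,w)=\re(qw^2)$. The angular mean of $2\,\ee^A\ee^BD_AD_Bf/\ee^2$ is $q$, so the expression tends pointwise to $Q(w',w')$. By dominated convergence, $\int H[f_2]\,\dd\nu\to\int Q\,\dd\nu$.

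Adding the three terms proves \eqref{goal}. This completes the proofs of Theorems~\ref{cone} and \ref{main}. \qed

\section{Asymptotic symmetries and their charges at timelike infinity}\label{s7}

\subsection{Derivation of Theorem \ref{converse}}

The examples are expanding clouds of matter, with a metric of Beig--Schmidt type \cite{BS}. Write the metric of $H^3$ as $g_H=\dd\varrho^2+\sinh^2\!\varrho\,\gamma$, and let $y=e^{-\varrho}$.

For $\varphi\in C^\infty(S^2)$ one has $\Delta_H(\varphi y^l)=l(l-2)\varphi y^l+O(y^{l+2})$. For $K$ large and then $y_0$ small, the function $\sigma_1=2m_\infty y^3-Ky^5$ is therefore positive on $\{y\leq y_0\}$, and satisfies $(3-\Delta_H)\sigma_1\geq y^5$ there. Let $\Lambda$ be smooth and concave, equal to the identity near $0$, and constant beyond $\frac12\min_{y=y_0}\sigma_1$. Then $\sigma=\Lambda(\sigma_1)$ extends by a constant to a positive function on $H^3$. On $\{y\leq y_0\}$,
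\[
(3-\Delta_H)\sigma\geq\Lambda'y^5+3(\Lambda-\sigma_1\Lambda')>0 .
\]
Thus $(3-\Delta_H)\sigma\gtrsim y^5$ on $H^3$, while $\sigma$ and its covariant derivatives are $O(y^3)$.

On $M=(\tau_0,\infty)\times H^3$ consider
\[
g=-\Big(1-\frac{2\sigma}\tau\Big)\dd\tau^2+\tau^2\Big(1+\frac{2\sigma}\tau\Big)g_H .
\]
To first order in $\sigma$, the level sets of $\tau$ have shape operator $\tau^{-1}\mathrm{Id}$. The Gauss, Codazzi and Riccati equations then give the Einstein tensor, in an orthonormal frame adapted to $\partial_\tau$, as
\[
2\tau^{-3}\big((3-\Delta_H)\sigma\big)\,\dd\tau^2+O(\tau^{-4}y^6).
\]
For $\tau_0$ large, the dominant energy condition holds.

Put $u=\tau y$, $r=\tau\sinh\varrho$ and $\underline u=u+2r$, and let $g_0$ be the Minkowski metric. For $y$ small, with $a=2m_\infty-Ku/\underline u$,
\[
g=\Big(1+\frac{2au}{\underline u^2}\Big)g_0+\frac a{\underline u}\Big(\dd u+\frac u{\underline u}\,\dd\underline u\Big)^2 .
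\]
So $r^{-2}g$ extends smoothly to the part $\{u>0\}$ of the null infinity of $g_0$. Replace $r$ by $r(1+2au/\underline u^2)^{1/2}=r+m_\infty u/2r+O(r^{-2})$. The components become
\begin{gather*}
g_{uu}=-1+2m_\infty/r+O(r^{-2}),\qquad g_{ur}=-1+O(r^{-2}),\qquad g_{rr}=O(r^{-3}),\\
g_{uA}=O(r^{-1}),\qquad g_{rA}=O(r^{-3}),\qquad g_{AB}=r^2\gamma_{AB}+O(r^{-1}),
\end{gather*}
with remainders smooth in $1/r$. Construct Bondi coordinates from the null geodesics orthogonal to the cuts of constant $u$. By the eikonal and transport equations, this changes $u$, $r$ and $\omega$ by $O(r^{-2})$, $O(r^{-2})$ and $O(r^{-3})$. We obtain \eqref{exp} with $C_{AB}=0$ and $m=m_\infty$, so \eqref{loss} holds.

Finally, $g=(1+2\sigma/\tau)g_0+(4\sigma/\tau)\dd\tau^2$ with $\sigma>0$, so $g$-causal curves are $g_0$-causal. Since $\widetilde M$ is a future set in completed Minkowski space, it is strongly causal and each $J^+(\mathcal K)\cap J^-(\mathcal K')$ lies in a compact subset. These sets are closed by the limit curve theorem. After a translation of $u$, all the conditions of Definition~\ref{def} hold. \qed

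\subsection{Positive supertranslations of $\mathrm{Ti}$}

The supertranslation $f$ acts on $\mathrm{Ti}\simeq\R\times H^3$ by translating the fibre over $v$ by
\[
\hat f(v)=\frac1{4\pi}\int_{S^2}\frac{f(\omega)\,\dd\omega}{(v^0-\vec v\cdot\omega)^3},
\]
see \cite{CL,BCH}. We orient the fibres so that the time translation $f=1$ moves them forward.

\begin{coro}\label{Ti}
Among spacetimes with a future complete null infinity that satisfy the null energy condition:
\begin{enumerate}
\item the set of final mass aspects has the same weak closure as the set of sums in \eqref{hard};
\item a supertranslation has non-negative charge in every final mass aspect if and only if it moves no fibre of $\mathrm{Ti}$ backwards.
\end{enumerate}
\end{coro}
\begin{proof}
The positive kernel $(4\pi v^0)^{-1}(v^0-\vec v\cdot\omega)^{-3}$ has unit mass, and tends to a Dirac measure as $v$ tends to a boundary point of $H^3$. So the sums in \eqref{hard} are weakly dense in the non-negative measures, and $\hat f\geq0$ if and only if $f\geq0$. Both claims now follow from Theorems~\ref{main} and \ref{converse}.
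\end{proof}

We end with the consequence for gravitational memory. By \eqref{loss}, $\mathcal F=\Pm(0,\cdot)-\Pm_\infty\geq0$ is $4\pi$ times the energy radiated per unit solid angle after $u=0$.

\begin{coro}
Under the hypotheses of Theorem~\ref{main}, every limit point of
\[
\tfrac14D_AD_B\big(\langle C^{AB}\rangle_T-C^{AB}(0,\cdot)\big),\qquad T\to\infty,
\]
has the form $\mathcal F+m_\infty-m(0,\cdot)$, where $m_\infty$ is a non-negative measure with four-momentum $P(\infty)$. If $P(\infty)=0$, the limit exists and equals $\mathcal F-m(0,\cdot)$.
\end{coro}
\begin{proof}
Use $\frac14D_AD_BC^{AB}=m-\Pm$ and Theorem~\ref{main}. A non-negative measure of zero mass vanishes.
\end{proof}

\begin{rema}
The term $\mathcal F$ is the source of Christodoulou's memory \cite{Chr}. The term $m_\infty$ is the one that Braginsky and Thorne \cite{BT} compute for freely receding bodies. The corollary shows that, in the mean, the electric part of the memory is always a limit of memories of these two kinds, whether or not the spacetime settles down. It makes no statement about the magnetic part.
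\end{rema}

\end{document}
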